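\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Ergodic Transformations with Non-Superlinear Word Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, by a condition on Rokhlin towers, the ergodic transformations that are isomorphic to a subshift whose word complexity satisfies $\liminf p(q)/q<\infty$. The subshift can always be taken strictly ergodic. This class of transformations is closed under measurable factors, and it omits some partially rigid rank-one transformations.

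We also prove that every ergodic interval exchange has exact finite rank, answering a question of Danilenko.
\end{abstract}

\maketitle

\section*{Introduction}

The word complexity $p(q)$ of a subshift, introduced by Morse and Hedlund \cite{MH}, counts its words of length $q$. We call $\liminf p(q)/q$ the \emph{slope} of the subshift, and say that the subshift is \emph{non-superlinear} if its slope is finite. Primitive substitutions and codings of interval exchanges are examples.

Low complexity restricts the invariant measures. Boshernitzan \cite{Bo} showed that a minimal non-superlinear subshift has finitely many ergodic measures. Ferenczi \cite{Fe96} showed that minimal subshifts of linear complexity have finite rank, and Donoso, Durand, Maass and Petite \cite{DDMP} obtained finite topological rank for all minimal non-superlinear subshifts. Creutz \cite{Cr} showed that non-superlinear subshifts are partially rigid.

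These are necessary conditions, and they leave the converse problem: which ergodic transformations occur? The topological version of this problem was solved by Espinoza \cite{Es} in his work on the $S$-adic conjecture. His criterion concerns a given subshift, whereas a transformation has a subshift model for each of its finite generating partitions. We know of no earlier criterion in terms of the transformation itself.

Our criterion is called \emph{tight finite rank} (Definition \ref{tight}). It asks for approximation by boundedly many towers at a single time scale $h$: the towers have height $O(h)$, an orbit which enters a tower stays in it for time at least $h$, and the union of the towers is invariant up to measure $o(1/h)$. The last condition is the speed of approximation familiar from Katok and Stepin \cite{KS}. Here and below, all transformations, including factors, are ergodic and act on nonatomic probability spaces.

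\begin{maintheorem}[Theorem \ref{char}]\label{A}
For a transformation $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is isomorphic to a non-superlinear subshift with an ergodic measure;
\item $T$ is a measurable factor of such a system;
\item $T$ has tight finite rank;
\item $T$ is isomorphic to a strictly ergodic non-superlinear subshift on two letters.
\end{enumerate}
\end{maintheorem}

In particular, the Jewett--Krieger theorem \cite{Je,Kr} holds within the non-superlinear class, and the class is closed under measurable factors. A continuous factor map between subshifts cannot increase the slope, because it is a sliding block code. A measurable factor map has no finite coding radius, but a suitable choice of generator recovers the same bound.

\begin{maintheorem}[Theorem \ref{slope}]\label{B}
Let $T$ be a measurable factor of a minimal subshift of slope $\alpha<\infty$ with an ergodic measure $\nu$. Then $T$ has a strictly ergodic model of slope at most $\alpha+1$. If $\nu$ is totally ergodic, the slope can be taken to be at most $\alpha$.
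\end{maintheorem}

For example, every factor of a totally ergodic exchange of $d$ intervals has a strictly ergodic model of slope at most $d-1$.

One might hope to replace tight finite rank by the two conditions of Ferenczi and Creutz. This fails even for rank-one transformations with a bounded number of cuts.

\begin{maintheorem}[Theorem \ref{example}]\label{C}
There is a partially rigid rank-one transformation all of whose subshift models satisfy $p(q)/q\to\infty$.
\end{maintheorem}

An older strengthening of finite rank is \emph{exact finite rank}, in which the towers fill the space and their measures are bounded below \cite{Fe97,BKMS}. Danilenko \cite{Da} proved partial rigidity both for transformations of exact finite rank and for ergodic interval exchanges. He asked whether there are ergodic interval exchanges which are not of exact finite rank \cite[Section 7, Problem 10]{Da}. There are none.

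\begin{maintheorem}[Theorem \ref{iet}]\label{D}
Every ergodic exchange of $d$ intervals, and every factor of one, has exact rank at most $3d+7$.
\end{maintheorem}

The proof of Theorem \ref{A} has two parts. First, at a length with few right-special words, we cut every word into long powers of boundedly many words. Decompositions of this kind are due to Espinoza \cite{Es}; we need only one scale at a time, and give a short proof which does not assume minimality. Copying the decomposition to the factor produces the towers.

Second, we turn the towers into a generator by successive small corrections, following the usual plan for generator theorems. The difficulty is that every gap between towers must be filled by a word of exactly the right length. The filling may create no new words at the lengths already treated, and only $O(h)$ new words of length $h$. Such fillings can be much longer than $h$, and the speed $o(1/h)$ is what makes room for them.

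Sections \ref{S5} and \ref{S6}, which prove Theorems \ref{C} and \ref{D}, depend only on Section \ref{S1}. Our characterization concerns the lower limit of $p(q)/q$. We do not settle the corresponding problem for the upper limit; see Section \ref{S7}.

\section{Definitions and preliminaries}\label{S1}

\subsection{Symbolic dynamics}

A \textbf{subshift} is a closed set $Z\subseteq\mathcal A^{\mathbb Z}$, with $\mathcal A$ finite, which is invariant under the shift $S$. Its \textbf{language} $\mathcal L(Z)$ is the set of words occurring in its elements, and $p_Z(q)$ is the number of these of length $q$. We write $|w|$ for the length of a word and $[w]$ for its cylinder. A subshift is \textbf{strictly ergodic} if it is minimal and has only one invariant probability measure.

We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $a+b$ with periods $a$ and $b$ has period $\gcd(a,b)$.

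\subsubsection{Special words}

The \textbf{Rauzy graph} $G_N$ has the words of length $N$ in $\mathcal L(Z)$ as vertices. Each word of length $N+1$ is an edge from its prefix to its suffix. A vertex is \textbf{right-special} if at least two edges leave it, \textbf{left-special} if at least two enter it, and \textbf{special} in either case. There are at most $p(N+1)-p(N)$ special vertices of each kind.

\subsubsection{Concatenations}

For a finite set $W$ of nonempty words, let $W^*$ be the set of finite concatenations of elements of $W$, and let $\Sigma(W)$ be the subshift of biinfinite concatenations. Call $W$ \textbf{coprime} if the lengths of its elements have greatest common divisor $1$.

\begin{lemma}[Padding]\label{pad}
If $W$ is coprime, there is $B$ with the following properties. Every integer at least $B$ is the length of an element of $W^*$. Every word in $\mathcal L(\Sigma(W))$ of length at least $4B$ can be turned into an element of $W^*$ by changing only its first $2B$ and last $2B$ letters.
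\end{lemma}

\begin{proof}
The first property holds for all large $B$. Take $B$ also larger than the lengths of the elements of $W$. Place the given word in a concatenation. There is a cut between elements of $W$ at a distance in $[B,2B]$ from each end of the word. Replace the two end portions by elements of $W^*$ of the same lengths.
\end{proof}

\subsection{Ergodic theory}

A \textbf{transformation} is an invertible ergodic measure-preserving map $T$ of a nonatomic standard probability space $(X,\mu)$. Null sets are ignored. A \textbf{model} of $T$ is a subshift with an invariant measure which is isomorphic to $T$. A \textbf{partition} is a measurable function $Q$ with finitely many values, and the \textbf{$Q$-name} of $x$ is $(Q(T^tx))_{t\in\mathbb Z}$.

We need a form of the standard copying lemma of Ornstein theory \cite{Or}.

\begin{lemma}[Copying]\label{copy}
Let $\pi:(Z,\nu,S)\to(X,\mu,T)$ be a factor map, let $P$ and $R$ be partitions of $Z$ and $X$, and let $A\subseteq X$ have positive measure. There is a partition $P'$ of $X$ such that
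\begin{itemize}
\item $(R,P')$ has the same distribution as $(R\circ\pi,P)$;
\item the $P'$-name of a point of $A$, read until just before it returns to $A$, is a word occurring in $P$-names with positive probability.
\end{itemize}
\end{lemma}

\begin{proof}
Divide $A$ according to the return time $\ell$ and the $R$-name of length $\ell$. For each piece $A'$, consider the distribution of $P$-names of length $\ell$ on $\pi^{-1}A'$. Split $A'$ into subsets with the corresponding measures, and write the corresponding name along the first $\ell$ iterates of each subset. These iterates partition $X$.
\end{proof}

By the Rokhlin lemma, $A$ can be chosen with all return times as large as we like.

\subsection{Castles}

A \textbf{tower} of height $\ell$ consists of disjoint \textbf{levels} $A,TA,\dots,T^{\ell-1}A$. A \textbf{castle} is a finite family of disjoint towers. We write $C$ for its union, and call the castle \textbf{full} if $C=X$. It \textbf{$\epsilon$-approximates} a partition $Q$ if there is a function $\widetilde Q$, constant on each level, with
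\[
\mu(X\setminus C)+\mu\{x\in C:Q(x)\ne\widetilde Q(x)\}<\epsilon.
\]
A \textbf{passage} of an orbit through a tower runs once from the base to the top. A \textbf{visit} is a maximal interval of times spent in the tower, so it consists of one or more consecutive passages.

\begin{definition}\label{tight}
$T$ has \textbf{tight finite rank} if there is $K$ such that, for every partition $Q$ and every $\epsilon>0$, there are an integer $h\ge1$ and a castle of at most $K$ towers which $\epsilon$-approximates $Q$ and satisfies:
\begin{enumerate}
\item[(i)] every tower has height at most $Kh$;
\item[(ii)] every visit to a tower lasts at least $h$ steps;
\item[(iii)] $\mu(C\triangle TC)<\epsilon/h$.
\end{enumerate}
\end{definition}

Every rank-one transformation satisfies (i) and (ii) with $K=1$, so Theorems \ref{A} and \ref{C} show that (iii) cannot be dropped.

One full castle \textbf{refines} another if, for each tower of the first, all points of its base make the same sequence of complete passages through towers of the second before leaving its top.

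\begin{definition}
$T$ has \textbf{exact rank at most $K$} if there are $\delta>0$ and a refining sequence of full castles, whose levels generate the measurable sets, such that each castle has at most $K$ towers and each tower has measure greater than $\delta$.
\end{definition}

\begin{lemma}\label{short}
Given $K,H$ and $\delta>0$, there is a partition $R$ such that, in any castle of at most $K$ towers which $\delta/2$-approximates $R$, the towers of height less than $H$ have total measure less than $\delta$.
\end{lemma}

\begin{proof}
Let the atoms of $R$ have measure less than $\delta/(2KH)$. The towers in question have fewer than $KH$ levels. Up to a set of measure $\delta/2$, they therefore lie in $KH$ atoms.
\end{proof}

\section{Towers in factors of non-superlinear subshifts}\label{S2}

\begin{theorem}\label{necessary}
Every factor of a non-superlinear subshift with an ergodic measure has tight finite rank.
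\end{theorem}

Let $\pi:(Z,\nu,S)\to(X,\mu,T)$ be the factor map. Then $\nu$ is nonatomic, and we may assume that $Z$ is its support.

There is an integer $J$ such that
\begin{equation}\label{good}
p(N)\le JN\qquad\text{and}\qquad p(N+1)-p(N)\le J
\end{equation}
for infinitely many $N$. Indeed, if $p(n)\le An$ and $n$ is large, then some $N\in[n/2,n)$ has $p(N+1)-p(N)\le3A$, and this $N$ has $p(N)\le2AN$.

\subsection{Cutting words into long powers}

\begin{lemma}\label{powers}
There is $K_0$, depending only on $J$, with the following property. For each large $N$ satisfying \eqref{good}, there is a set $U$ of at most $K_0$ words, each of length at most $(J+3)N$, such that every word in $\mathcal L(Z)$ is, apart from a prefix and a suffix of length at most $(J+4)N$, a concatenation of powers $u^j$ with $u\in U$ and $|u^j|\ge N/4$.
\end{lemma}

\begin{proof}
Every path of length $JN$ in $G_N$ meets a right-special vertex. Otherwise the graph would have a cycle with no exit, and a set of positive measure would be periodic to the right.

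Call a vertex \emph{cyclic} if it lies on a closed path of length at most $N/10$. The vertices of such a path are the subwords of length $N$ of a periodic sequence. By the Fine--Wilf theorem, each cyclic vertex determines this sequence up to a shift, and so lies on a unique short cycle.

Fix a $\nu$-typical $z$; it contains every word of $\mathcal L(Z)$. Put $v_t=z[t,t+N)$. Suppose that $v_b$ is cyclic and $v_{b+1}$ is not its successor on its short cycle. Then $v_b$ is right-special, and
\begin{equation}\label{escape}
v_t\text{ is not cyclic for }b<t\le b+4N/5.
\end{equation}
For if $v_t$ were cyclic, its overlap with $v_b$ would have length at least $N/5$. The two words would then have a common period at most $N/10$, so $v_{b+1}$ would continue the cycle.

Consequently, during a maximal interval $[a,b]$ of cyclic times the path follows one cycle, of length $r\le N/10$, and $z[a,b+N)$ has period $r$. The vertex $v_a$ is left-special and $v_b$ is right-special. These intervals are finite, and if they occur at all then they occur infinitely often in both directions.

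Let $e$ be the last time with $e\le b+N/2$ and $e\equiv a\pmod r$. Then $z[a,e)$ is a power of $z[a,a+r)$ and has length at least $2N/5$. The word $z[a,a+r)$ is determined by $v_a$, so there are at most $J$ such words. Put them in $U$. Note that $e-b$ is determined by $v_a$ and $v_b$.

Let $a'$ be the first cyclic time after $b$. By \eqref{escape}, $a'-e\ge3N/10$. We cut $[e,a')$ into pieces, starting with $t_0=e$. If $a'-t_i\le(J+3)N$, the last piece is $[t_i,a')$. Otherwise let $t_{i+1}$ be the first right-special time which is at least $t_i+N$, so that $t_{i+1}\le t_i+(J+1)N$. All the pieces have length between $N/4$ and $(J+3)N$. If there are no cyclic times, use the same rule indefinitely, starting at a right-special time to the left of the given word. Put the words on all these pieces in $U$.

It remains to count them. Call a path a \emph{link} if it has length at most $(J+4)N$, its endpoints are special, and its interior vertices are not cyclic. A vertex which is not cyclic cannot recur within $N/10$ steps. So the number of times a link meets a special vertex is bounded in terms of $J$. The link is determined by its first vertex, this number, and the edge chosen each time. There are at most $J+1$ edges to choose from, so the number of links is bounded in terms of $J$.

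Every piece other than one starting at $e$ is read along a link. A piece starting at $e$ is read along a link starting at time $b$, with the first $e-b$ letters removed, and so is determined by that link and $v_a$. This bounds $|U|$.

Finally, restrict the decomposition to an occurrence of the given word. At each end, discard the incomplete copy of an element of $U$, and discard the rest of that power if it is shorter than $N/4$.
\end{proof}

\subsection{Proof of Theorem \ref{necessary}}

\begin{proof}
Let $Q$ be a partition of $X$ and $\epsilon>0$. Choose $r$ and a function $\psi$ of $P(z)=z[-r,r]$ which agrees with $Q\circ\pi$ outside a set of measure $\epsilon/3$. Take $N$ as in Lemma \ref{powers}, so large that $h=\lfloor N/4\rfloor$ satisfies $2r/h<\epsilon/3$.

Apply Lemma \ref{copy} with $R=Q$ and a set $A$ whose return times are at least $H$. To each orbit segment between returns to $A$ it assigns a word of $\mathcal L(Z)$, formed by the central letters of $P'$. Fix a decomposition of each such word as in Lemma \ref{powers}. For $u\in U$, the points at which a copy of $u$ begins form the base of a tower of height $|u|$. These towers are disjoint. They satisfy (i) and (ii) of Definition \ref{tight} with $K=\max(K_0,5(J+3))$.

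Their union $C$ meets each segment in an interval which omits at most $2(J+4)N$ points. Hence
\[
\mu(X\setminus C)\le\frac{2(J+4)N}{H}<\frac\epsilon3
\qquad\text{and}\qquad
\mu(C\triangle TC)\le\frac2H<\frac\epsilon h
\]
when $H$ is large.

On level $t$ of the tower for $u$, let $\widetilde Q$ be the value of $\psi$ at position $t$ of the periodic sequence $\cdots uuu\cdots$. This agrees with $\psi\circ P'$ except within distance $r$ of the ends of the powers, a set of measure at most $2r/h$. Since $\mu(Q\ne\psi\circ P')\le\epsilon/3$, the castle $\epsilon$-approximates $Q$.
\end{proof}

\section{Strictly ergodic models from towers}\label{S3}

\begin{theorem}\label{sufficient}
If $T$ has tight finite rank with constant $K$, then it has a strictly ergodic model on $\{0,1\}$ of slope at most $2K^2+2K+3$.
\end{theorem}

This completes the characterization.

\begin{theorem}\label{char}
The four conditions of Theorem \ref{A} are equivalent.
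\end{theorem}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are trivial. Theorem \ref{necessary} gives $(2)\Rightarrow(3)$, and Theorem \ref{sufficient} gives $(3)\Rightarrow(4)$.
\end{proof}

\subsection{Successive corrections}

A pair $(W,Q)$ is \textbf{admissible} if $W$ is a coprime set of binary words and $Q:X\to\{0,1\}$ is a nonconstant partition whose names lie in $\Sigma(W)$.

\begin{proposition}\label{limit}
Let $\alpha<\infty$. Suppose that for every admissible $(W,Q)$, measurable set $E$, integer $k$ and $\epsilon>0$, there is an admissible $(W',Q')$ such that
\begin{enumerate}
\item[(a)] $W'\subseteq W^*$ and $\mu(Q\ne Q')<\epsilon$;
\item[(b)] $\mu(E\triangle E')<\epsilon$ for a set $E'$ determined by finitely many letters of the $Q'$-name;
\item[(c)] any two invariant probability measures on $\Sigma(W')$ differ by less than $\epsilon$ on each cylinder of length at most $k$;
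\item[(d)] $p_{\Sigma(W')}(q)\le(\alpha+\epsilon)q$ for some $q\ge k$.
\end{enumerate}
Then $T$ has a strictly ergodic model on $\{0,1\}$ of slope at most $\alpha$.
\end{proposition}

\begin{proof}
Let $(E_k)$ list a countable dense family of measurable sets, each infinitely often. Start with $W_0=\{0,1\}$ and any nonconstant $Q_0$. Obtain $(W_k,Q_k)$ from the previous pair using $E_k$, $k$ and $\epsilon_k$. Let $r_k$ be the radius of the window in (b). We choose $\epsilon_k\le2^{-k}$ so small that $(2r_j+1)\epsilon_k\le2^{-k}$ for all $j<k$.

By the Borel--Cantelli lemma, $Q_k$ converges almost everywhere to a partition $Q$. The $Q_k$-name and the $Q$-name agree on $[-r_k,r_k]$ outside a set of measure $2^{-k}$. So $E_k$ is within $2^{1-k}$ of a set determined by the $Q$-name, and $Q$ is a generator.

The subshifts $\Sigma(W_k)$ decrease, and the $Q$-names lie in their intersection. The intersection is uniquely ergodic by (c), and has slope at most $\alpha$ by (d). The support of its invariant measure is minimal, and is the required model.
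\end{proof}

\subsection{Marking the towers}

\begin{lemma}\label{markers}
Let $(W,Q)$ be admissible, $K\ge1$ and $0<\eta<1$. There are words $m_1,\dots,m_K$, each containing both letters, with the following property. For every $i$ and every sufficiently long $v\in\mathcal L(\Sigma(W))$, there is $u\in W^*$ of the same length which differs from $v$ in at most $\eta|v|$ places, begins with $m_i$, and has no other occurrence of any of $m_1,\dots,m_K$.
\end{lemma}

\begin{proof}
If all elements of $W$ commuted, they would be powers of one word, which by coprimality would be a single letter. As $Q$ is nonconstant, this is not so, and $W^*$ has exponential growth. Fix $c\in W$. There is then $b\in W^*$ which is not a subword of any power of $c$.

Take $B$ from Lemma \ref{pad} and a multiple $M$ of $4$ with $M\ge|b|+|c|$ and $M\ge8(|b|+4B)/\eta$. Put $m_i=bc^{3M+i}b$.

Overwrite the start of $v$ with $m_i$, and cut the rest into segments of lengths between $M/4$ and $M/2$. Overwrite the start of each segment with $b$, and pad the remainder of the segment. The resulting word $u$ lies in $W^*$ and differs from $v$ in at most $|m_i|+\eta|v|/2$ places. After the prefix $m_i$, any $M$ consecutive letters contain $b$.

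Suppose that $m_j$ occurs in $u$. Its middle part $c^{3M+j}$ contains no copy of $b$, so it lies inside the prefix $m_i$ and overlaps $c^{3M+i}$ in at least $|c|$ letters. The two middle parts therefore lie in the same maximal interval of period $|c|$. In any word $bc^Lb$, this interval ends inside the two copies of $b$, at places depending only on $b$ and $c$. Hence $j=i$ and the occurrence is the prefix.
\end{proof}

\subsection{Filling the gaps}

\begin{proposition}\label{step}
If $T$ has tight finite rank with constant $K$, the hypothesis of Proposition \ref{limit} holds with $\alpha=2K^2+2K+3$.
\end{proposition}

\begin{proof}
Let $(W,Q),E,k,\epsilon$ be given, and let $\eta>0$ be small in terms of $k$ and $\epsilon$. Choose $c,d\in W^*$ of consecutive lengths $n$ and $n+1$. Put
\[
G=4n^2,\qquad\Lambda=\lceil(G+K)/\eta\rceil,\qquad\delta=\frac{\eta}{\Lambda+K+1}.
\]

\emph{Choice of the castle.} For a word $w$, let $X_w$ be the set of points whose $Q$-name shows $w$ at time $0$. By the mean ergodic theorem there is $H_1$ such that
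\[
f=\sum_{|w|\le k}\Big|\frac1{H_1}\sum_{t=0}^{H_1-1}1_{X_w}\circ T^t-\mu(X_w)\Big|
\]
has integral less than $\eta\delta$. Take $m_1,\dots,m_K$ from Lemma \ref{markers}. Let $H$ be large enough for that lemma, with
\[
H\ge K\big(H_1+k+2n+\max_i|m_i|\big)/\eta.
\]
Choose a castle as in Definition \ref{tight}, with tolerance $\eta\delta$, which simultaneously approximates $Q$, $1_E$ and the partition of Lemma \ref{short}.

Discard the towers of height less than $H$, and those on which the average of $f+1_{\{Q\ne\widetilde Q\}}$ exceeds $\eta$. Their total measure is less than $3\delta$. By (ii), each tower $\tau$ satisfies $\mu(\tau\triangle T\tau)\le2\mu(\tau)/h$. So the union $C$ of the remaining towers satisfies
\begin{equation}\label{remain}
\mu(X\setminus C)<4\delta\qquad\text{and}\qquad\mu(C\triangle TC)<7\delta/h.
\end{equation}
In particular some tower remains, and $h\ge H/K$ by (i).

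In the base of the $i$th remaining tower, choose a point along whose passage the average of $f+1_{\{Q\ne\widetilde Q\}}$ is at most $\eta$. Apply Lemma \ref{markers} to the $Q$-name of this passage, obtaining $u_i\in W^*$ which begins with $m_i$. Then $u_i$ differs from the values of $\widetilde Q$ on at most a proportion $2\eta$ of the levels. Each word $w$ of length at most $k$ has frequency $\mu(X_w)+O(k\eta)$ in $u_i$, with an absolute implied constant.

\emph{The fillings.} A \emph{connector} is a word
\[
(c^hd)^jc^r\qquad\text{with }0\le j<n\text{ and }r\ge h.
\]
Since $|c^hd|\equiv1\pmod n$, there is exactly one connector of each length at least $Gh$. For $\ell\ge\Lambda h$, define the \emph{filling} of length $\ell$ to be the word $u_1^{\,a}s$ of that length in which $s$ is a connector with $Gh\le|s|<Gh+|u_1|$. Then $|s|\le(G+K)h\le\eta\ell$ and $|u_1^{\,a}|\ge h$.

\emph{The new partition.} Along each orbit, delete every passage which meets the $\Lambda h$ steps preceding an exit from $C$. If what is left of a visit lasts fewer than $h$ steps, delete that too. Each exit causes the loss of at most $(\Lambda+K+1)h$ steps. By \eqref{remain}, the retained passages cover a set of measure greater than $1-11\eta$.

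The gaps between retained passages are finite and have length at least $\Lambda h$. Define $Q'$ by writing $u_i$ along each retained passage through the $i$th tower, and the filling of the appropriate length along each gap. It is nonconstant, because each $u_i$ contains both letters.

Let $W'$ consist of the fillings, and the powers of the $u_i$ of length at least $h$, subject in both cases to having length at most $(\Lambda+2K+2)h$. From a longer power or filling we can remove an initial power of length in $[h,(K+1)h)$, leaving a word of the same kind. Hence the $Q'$-names lie in $\Sigma(W')$. There are fillings of consecutive lengths in $W'$, so $(W',Q')$ is admissible.

\emph{Verification.} We have $W'\subseteq W^*$ and $\mu(Q\ne Q')=O(\eta)$, which gives (a).

Given a $Q'$-name, look for the latest time $t\le0$ at which one of the $m_i$ begins. Suppose that time $0$ lies in a retained passage, and not among its last $\max_i|m_i|$ steps. Then $t$ is the start of that passage, so the name determines the tower and the level. This applies outside a set of measure $12\eta$. The levels approximate $E$, so $E$ is within $O(\eta)$ of a set determined by the $Q'$-name. Approximating that set by a union of cylinders gives (b).

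Every element of $W'$ has length at least $h\ge k/\eta$, and each word $w$ of length at most $k$ has frequency $\mu(X_w)+O(k\eta)$ in it. This gives (c).

For (d), we count words of length $h$. An element of $\Sigma(W')$ is a concatenation of powers and connectors, each of length at least $h$, so a word of length $h$ meets at most two of them.
\begin{itemize}
\item At most $\sum_i|u_i|\le K^2h$ words lie inside a power.
\item A word inside a connector occurs in $\cdots ccdcc\cdots$, so there are at most $h+2n\le2h$ of these.
\item The first and last $h$ letters of a power depend only on $i$, and those of a connector are always the same. So at most $(K+1)^2h$ words cross a junction.
\end{itemize}
The total is at most $(2K^2+2K+3)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Combine Propositions \ref{limit} and \ref{step}.
\end{proof}

\section{The slope of a measurable factor}\label{S4}

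\begin{theorem}\label{slope}
Let $Z$ be a minimal subshift of slope $\alpha<\infty$, let $\nu$ be an ergodic measure on it, and let $\pi:(Z,\nu,S)\to(X,\mu,T)$ be a factor map. Then $T$ has a strictly ergodic model on $\{0,1\}$ of slope at most $\alpha+1$. If $\nu$ is totally ergodic, it has one of slope at most $\alpha$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Proposition \ref{limit}. Theorem \ref{necessary} and Proposition \ref{step} supply a pair satisfying (a), (b) and (c), which we rename $(W,Q)$. These three properties persist if we pass to an admissible pair $(W',Q')$ with $W'\subseteq W^*$ and $Q'$ sufficiently close to $Q$. It remains to find such a pair satisfying (d). Let $\eta>0$ be small, and take $B$ from Lemma \ref{pad} for $W$.

\emph{A sliding block code into $\Sigma(W)$.} Choose a function $\psi$ of $z[-r_0,r_0]$ which agrees with $Q\circ\pi$ outside a set of measure $\eta$. Since $Z$ is minimal and infinite, there is a word $v_0\in\mathcal L(Z)$ whose occurrences start at least $(2r_0+4B)/\eta$ apart. Cut each $z\in Z$ at the starts of these occurrences. Only finitely many words appear between consecutive cuts, each with positive probability.

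For each such word $w$, choose an occurrence along which the number of disagreements between $\psi$ and $Q\circ\pi$ is at most the average for $w$. Pad the $(Q\circ\pi)$-name of that occurrence to obtain $\phi(w)\in W^*$. Replacing each $w$ by $\phi(w)$ defines a sliding block code $\phi:Z\to\Sigma(W)$, of some radius $r$. Away from the first and last $r_0$ positions, the values of $\psi$ along $w$ depend only on $w$. Therefore
\begin{equation}\label{code}
\nu\{z:\phi(z)_0\ne Q(\pi z)\}\le3\eta.
\end{equation}

\emph{The set $W'$.} Take a large $N$ with $p_Z(N)\le(\alpha+\eta)N$, and put $q=N-2r$. Choose a word $v$ of length $N$ which begins with $v_0$ and has $\nu[v]\ge\nu[v_0]/p_Z(N)$. Let $V$ be the finite set of return words of $v$, that is, the words read from the start of one occurrence of $v$ up to the start of the next.

For $w\in V$, the word $wv$ lies in $\mathcal L(Z)$ and begins with $v$. Hence in any element of $\Sigma(V)$ each return word is followed by $v$, and all subwords of length $N$ lie in $\mathcal L(Z)$. So $\phi$ is defined on $\Sigma(V)$. It replaces each $w\in V$ by a word $\widehat w\in W^*$ which depends only on $w$. The set $\widehat V$ of these words satisfies
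\[
\phi(Z)\subseteq\Sigma(\widehat V)\qquad\text{and}\qquad p_{\Sigma(\widehat V)}(q)\le p_Z(N).
\]

Let $D$ be the greatest common divisor of the lengths in $V$. The time since the last occurrence of $v$, taken modulo $D$, is a factor map onto $\mathbb Z/D\mathbb Z$. So if $\nu$ is totally ergodic then $D=1$, and we take $W'=\widehat V$.

In general, Kac's lemma gives $D\le1/\nu[v]=O(N)$. For large $N$ there is therefore a prime $\ell\in[B,\eta q]$ which does not divide $D$. Choose $e\in W^*$ of length $\ell$ and any $\widehat w\in\widehat V$, and put
\[
W'=\widehat V\cup\{\widehat w^{\,q}e\,\widehat w^{\,q}\}.
\]
This set is coprime. Any new word of length $q$ meets $e$, so there are at most $q+\ell$ of them. Thus (d) holds with $\alpha$ in the totally ergodic case and with $\alpha+1$ in general.

\emph{The partition $Q'$.} Apply Lemma \ref{copy} to $P(z)=\phi(z)_0$ and $R=Q$, using a set $A$ with very large return times. The name of each segment between returns lies in $\mathcal L(\Sigma(W'))$; pad it to an element of $(W')^*$. This defines $Q'$ with names in $\Sigma(W')$. By \eqref{code}, $\mu(Q\ne Q')\le4\eta$, and in particular $Q'$ is nonconstant.
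\end{proof}

\section{A rank-one transformation with only superlinear models}\label{S5}

Let $T$ be the rank-one transformation given by the words
\[
B_1=0,\qquad B_{n+1}=B_n\,B_n\,1\,B_n\,1^n\,B_n.
\]
That is, the $n$th tower is cut into four columns, which receive $0,1,n,0$ spacers before being stacked. Its height $h_n=|B_n|$ satisfies $h_{n+1}=4h_n+n+1$, so $4^{n-1}\le h_n\le2\cdot4^{n-1}$. The total measure is finite, and after normalization each level of the $n$th tower has measure at least $4^{-n}$. Let $Q$ be the partition which is $1$ on the spacers, so that $B_n$ is the $Q$-name of the $n$th tower.

The map $T^{h_n}$ sends the first quarter of each level of the $n$th tower to its second quarter. Hence $\liminf\mu(T^{h_n}E\cap E)\ge\mu(E)/4$ for every $E$, and $T$ is partially rigid.

\begin{theorem}\label{example}
Every model of $T$ satisfies $p(q)/q\to\infty$.
\end{theorem}

We count names which are far apart in Hamming distance, as in Ferenczi's measure-theoretic complexity \cite{Fe97b}. The separation comes from Chacon's device \cite{Ch} of using spacer lengths which differ by one.

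\begin{lemma}\label{separate}
There is $\gamma>0$ such that, for all large $n$ and all $0<t<h_{n-2}$, two copies of $B_n$ offset by $t$ disagree in at least $\gamma h_n$ places.
\end{lemma}

\begin{proof}
Suppose first that $t$ is large. Choose $m$ with $h_m\le t<h_{m+1}$, and let $j$ be an integer nearest to $t/h_m$. If $j=4$, replace $m$ by $m+1$ and $j$ by $1$. We then have $j\in\{1,2,3\}$, $|t-jh_m|\le h_m/2$ and $m\le n-2$.

The numbers of spacers between successive copies of $B_m$ in $B_{m+2}$ begin
\[
s_1,\dots,s_5=0,\ 1,\ m,\ 0,\ 0.
\]
So $|s_i-s_{i+j}|=1$, where $i=1$ if $j=1$ and $i=2$ otherwise. The shift by $t$ compares the $i$th copy with the $(i+j)$th at some offset $o$, with $|o|\le h_m/2+O(m)$. It compares the $(i+1)$th copy with the $(i+j+1)$th at an offset $o'=o\pm1$.

Whenever positions $a$, $a+o$ and $a+o'$ lie in $B_m$ and the letters at the last two differ, one of these comparisons has a disagreement at $a$. The positions $a+o$ in question cover, up to one letter, a prefix or suffix of $B_m$ of length at least $h_m/3$. This contains $B_{m-1}$, and hence at least $4^{m-3}$ occurrences of $01$. So $B_{m+2}$ disagrees with its shift by $t$ in at least $4^{m-3}$ places. As $B_n$ contains $4^{n-m-2}$ disjoint copies of $B_{m+2}$, it has at least $4^{n-5}$ disagreements.

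For each of the finitely many remaining $t$, some fixed $B_m$ contains $01^t$, and so disagrees with its shift by $t$. Counting copies of this $B_m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Fix $L$. For large $q$, choose $n$ with $3h_n\le q<3h_{n+1}$. Then $h_n\ge q/24$ and $h_{n-2}\ge q/384$. For
\[
n+2\le a<n+2+L\qquad\text{and}\qquad h_n\le\tau<h_n+h_{n-2},
\]
let $w_{a,\tau}$ be the subword of $B_a1^aB_a$ of length $q$ which starts $\tau$ letters before the central $1^a$. It contains a full copy of $B_n$ on each side of $1^a$.

There are at least $Lq/384$ of these words, and any two differ in at least $\gamma q/24$ places. To see this, apply Lemma \ref{separate} to the left copies of $B_n$ if the values of $\tau$ differ, and to the right copies otherwise. Each $w_{a,\tau}$ occurs in $B_{a+1}$, so it is the $Q$-name of length $q$ on a set of measure at least $c_L/q$, where $c_L>0$ depends only on $L$.

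Now let $Z$ be a model of $T$. Approximate $Q$ within $\epsilon$ by a sliding block code on $Z$, of radius $r$. By Markov's inequality, the coded name of length $q$ differs from the $Q$-name in fewer than $\gamma q/48$ places, except on a set of measure at most $48\epsilon/\gamma$. Choose $\epsilon$, independently of $q$, so that this is less than $Lc_L/768$.

Then at least $Lq/768$ of the words $w_{a,\tau}$ are the names of points outside the exceptional set. These points have distinct coded names, so $p_Z(q+2r)\ge Lq/768$ for all large $q$. Since $L$ was arbitrary, the theorem follows.
\end{proof}

\section{Exact finite rank for interval exchanges}\label{S6}

\begin{theorem}\label{iet}
Every exchange of $d$ intervals which is ergodic for Lebesgue measure, and every factor of such an exchange, has exact rank at most $3d+7$.
\end{theorem}

Inducing on a small interval gives full castles with boundedly many towers, but some of the towers may have very small measure. We absorb these into towers cut from a large one. This destroys the refinement property, which we then restore.

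Say that $T$ has \textbf{property $(E_K)$} if there is $\delta>0$ such that every partition is approximated arbitrarily well by full castles with at most $K$ towers, all of measure greater than $\delta$, whose heights have greatest common divisor $1$.

To a full castle we associate the partition into its levels, and the set $W$ containing, for each tower, the word which lists its levels in order. A partition whose names lie in $\Sigma(W)$ is the same thing as a full castle with the same heights, if empty towers are allowed. When the heights have greatest common divisor $1$, Lemma \ref{pad} applies to $W$.

\subsection{Absorbing the small towers}

\begin{lemma}\label{absorb}
An ergodic exchange of $d$ intervals has property $(E_{3d+7})$.
\end{lemma}

\begin{proof}
Put $D=d+2$. We use the standard fact (see \cite{Ka}) that any subinterval $I$ splits into at most $D$ intervals, on each of which the return time to $I$ is constant and the iterates up to that time are translations. This gives a full castle over $I$ whose levels are intervals.

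Some tower of this castle has measure at least $1/D$. Let $A$ be its base and $h$ its height, and consider the castle over $A$. It has at most $D$ towers, all of height at least $h$. Let $\tau$ be the tower with the widest base. That base has measure at least $\mu(A)/D\ge1/(D^2h)$.

Let the length of $I$ tend to $0$, so that $h\to\infty$. Pass to a subsequence along which the number of towers over $A$ is constant and their measures converge. Call a tower \emph{small} if its measure tends to $0$. The others, which include $\tau$, have measures bounded below.

Put $c=\lfloor h/4\rfloor$. Cut the $i$th small tower horizontally into several towers of height $c$ and one of height $b_i\in[c,2c)$. Split $\tau$ vertically into $D+1$ towers of equal width. Cut each of these horizontally in two, with the lower part of height in $[c,2c)$, so that $c$, $c+1$ and all the $b_i$ occur as heights of lower parts. Each of the $2(D+1)$ parts has height at least $c$. For large $h$ it therefore has measure at least
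\[
\frac{c}{D^2h(D+1)}\ge\frac1{5D^2(D+1)}.
\]

Finally, unite each piece of a small tower, level by level, with a part of $\tau$ of the same height. The result is a full castle with at most $2(D+1)+D-1=3d+7$ towers. Their measures are bounded below, and the heights $c$ and $c+1$ both occur. Apart from a set whose measure tends to $0$, each level lies in an interval no longer than $I$. So these castles approximate any given partition arbitrarily well.
\end{proof}

\begin{lemma}\label{Efactor}
Property $(E_K)$ passes to factors.
\end{lemma}

\begin{proof}
Let $\pi$ be the factor map and $R$ a partition of the factor. Choose a castle as in $(E_K)$ approximating $R\circ\pi$. Copy its level partition by Lemma \ref{copy}, using a set with very large return times, and pad the name of each segment between returns. This gives a full castle in the factor with the same heights. Padding changes an arbitrarily small set, so the measures of the towers and the approximation of $R$ change arbitrarily little.
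\end{proof}

\subsection{Restoring refinement}

\begin{lemma}\label{nest}
A transformation with property $(E_K)$ has exact rank at most $K$.
\end{lemma}

\begin{proof}
Let $(R_n)$ be an increasing generating sequence of partitions. We construct, for each $n$, a refining list of full castles $\mathcal C_1^n,\dots,\mathcal C_n^n$. The last castle will be as in $(E_K)$ and will $2^{-n}$-approximate $R_n$. For $n=1$, take any such castle.

Given the $n$th list, let $P$ be the level partition of $\mathcal C_n^n$. Choose $\mathcal C_{n+1}^{n+1}$ as in $(E_K)$, approximating both $R_{n+1}$ and $P$ very well. By Lemma \ref{short}, we can make all its heights as large as we like.

In each of its towers, choose a base point whose passage has at most the average number of disagreements between $P$ and $\widetilde P$. Pad the $P$-name of this passage, and assign the resulting word to every passage through that tower. This defines a full castle $\mathcal C_n^{n+1}$ which has the same heights as $\mathcal C_n^n$ and is refined by $\mathcal C_{n+1}^{n+1}$. With the approximation good enough and the heights large enough, its level partition differs from $P$ on a set of measure less than $2^{-n-1}\delta$.

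For $j<n$, the level of a point in $\mathcal C_j^n$ is a function of its level in $\mathcal C_n^n$. Apply the same function to $\mathcal C_n^{n+1}$ to define $\mathcal C_j^{n+1}$. The new list is refining, and its members have changed only on the same small set.

By the Borel--Cantelli lemma, for each $j$ the level of almost every point in $\mathcal C_j^n$ is eventually constant in $n$. The limits $\mathcal C_j$ form a refining sequence of full castles. Each $\mathcal C_j$ differs from $\mathcal C_j^j$ on a set of measure at most $2^{-j}\delta$. So its towers have measure greater than $\delta/2$, and it $2^{1-j}$-approximates $R_j$. Hence the levels generate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iet}]
The exchange and its factors have property $(E_{3d+7})$ by Lemmas \ref{absorb} and \ref{Efactor}. Now apply Lemma \ref{nest}.
\end{proof}

\section{Linear complexity at every length}\label{S7}

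Each correction in Section \ref{S3} controls the complexity at one length, and the next length is chosen only after the new partition is known. We have no linear bound between these lengths, even when the original subshift has one.

\begin{question}
Which transformations have a model with $\limsup p(q)/q<\infty$? Is this class closed under measurable factors?
\end{question}

The loss of $1$ in Theorem \ref{slope} comes from the single word added to make the lengths coprime.

\begin{question}
Does every measurable factor of a subshift of slope $\alpha$ have a model of slope at most $\alpha$?
\end{question}

Finally, Lemma \ref{separate} shows that the example of Section \ref{S5} is not rigid, and our lower bound depends on this.

\begin{question}
Does every rigid rank-one transformation have tight finite rank?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKMS} S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets and B.~Solomyak, \emph{Finite rank Bratteli diagrams: structure of invariant measures}, Trans. Amer. Math. Soc. \textbf{365} (2013).

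\bibitem{Bo} M.~Boshernitzan, \emph{A unique ergodicity of minimal symbolic flows with linear block growth}, J. Analyse Math. \textbf{44} (1984/85).

\bibitem{Ch} R.~V.~Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969).

\bibitem{Cr} D.~Creutz, \emph{Measure-theoretically mixing subshifts of minimal word complexity}, preprint.

\bibitem{Da} A.~I.~Danilenko, \emph{Actions of finite rank: weak rational ergodicity and partial rigidity}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1403.2012.

\bibitem{DDMP} S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{Interplay between finite topological rank minimal Cantor systems, $\mathcal S$-adic subshifts and their complexity}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{Es} B.~Espinoza, \emph{The structure of low complexity subshifts}, arXiv:2305.03096.

\bibitem{Fe96} S.~Ferenczi, \emph{Rank and symbolic complexity}, Ergodic Theory Dynam. Systems \textbf{16} (1996).

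\bibitem{Fe97} S.~Ferenczi, \emph{Systems of finite rank}, Colloq. Math. \textbf{73} (1997).

\bibitem{Fe97b} S.~Ferenczi, \emph{Measure-theoretic complexity of ergodic systems}, Israel J. Math. \textbf{100} (1997).

\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965).

\bibitem{Je} R.~I.~Jewett, \emph{The prevalence of uniquely ergodic systems}, J. Math. Mech. \textbf{19} (1970).

\bibitem{Ka} A.~Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. \textbf{35} (1980).

\bibitem{KS} A.~B.~Katok and A.~M.~Stepin, \emph{Approximations in ergodic theory}, Russian Math. Surveys \textbf{22} (1967).

\bibitem{Kr} W.~Krieger, \emph{On unique ergodicity}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II, 1972.

\bibitem{MH} M.~Morse and G.~A.~Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938).

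\bibitem{Or} D.~S.~Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.

\end{thebibliography}

\end{document}
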